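\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Alt}{{\textstyle\bigwedge}}

\title[Alternating generators of matrix invariants]{Alternating generators of matrix invariants and Weyl's polarization bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a factor of two, how many $n\times n$ matrices are needed before all further invariants of simultaneous conjugation are generated by polarizations. Weyl's theorem says that $n^2$ matrices suffice, and we show that at least $\lfloor n^2/2\rfloor$ are necessary. The best earlier lower bound known to us is $2n-1$. It follows that Weyl's bound has the right order for the adjoint representation of every classical group, and that the Capelli rank of the identity $x^n=0$ is quadratic in $n$. The generators we construct have degree $n(n+1)/2$, which is the largest degree allowed by Kuzmin's conjecture. That conjecture, which we do not prove, would make our bound asymptotically exact. The proof presents a space of indecomposable invariants as an explicit complete intersection.
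\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a complex reductive group $G$ act on a vector space $W$. One would like to know the invariants of arbitrarily many vectors of $W$ after computing those of only finitely many.

The group $\GL_e$ acts on $\bC[W^e]^G$ by linear substitutions of the $e$ vectors. For $d\le e$, the elements of the $\GL_e$-module generated by $\bC[W^d]^G$ are the \emph{polarizations} of the invariants of $d$ vectors. Write $\pi(G,W)$ for the least $d$ such that these polarizations generate the algebra $\bC[W^e]^G$ for every $e\ge d$. Weyl \cite{Weyl} proved that
$$\pi(G,W)\le\dim W.$$
This can be very far from the truth. For example, $\pi(\mathrm{O}_n,\bC^n)=2$ for all $n\ge2$.

Our subject is the conjugation action of $\GL_n$ on the space $M_n$ of $n\times n$ matrices, for which we abbreviate $\pi(n)=\pi(\GL_n,M_n)$. The invariants are generated by traces of words, and the question is how many variables such a trace can be alternating in without becoming a polynomial in shorter traces. We show that the answer is quadratic in $n$ (Corollary \ref{cor:weyl}).

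\subsection{Some history}
Generators and relations for matrix invariants were found by Procesi \cite{Procesi} and Razmyslov \cite{Razmyslov}. Minimal generating sets, for arbitrarily many matrices, are known only for very small $n$. They give $\pi(2)=3$ and, by the work of Abeasis and Pittaluga \cite{AP}, $\pi(3)=5$. For general $n$, the invariant
$$\sum_{\sigma\in S_{2n-1}}\sgn(\sigma)\tr(x_{\sigma(1)}\cdots x_{\sigma(2n-1)})$$
is indecomposable, being a primitive generator of the cohomology of $\gl_n$ (see Kostant \cite{Kostant}). Thus $\pi(n)\ge 2n-1$, with equality for $n\le3$. We know of no better general lower bound in the literature. Invariants which are alternating in all variables but one were described by Bre\v{s}ar, Procesi and \v{S}penko \cite{BPS}, and for all simple Lie algebras by De Concini, Papi and Procesi \cite{DPP}.

On the other side, $\pi(n)$ is at most the largest degree $d(n)$ of a minimal generator. This number is also the nilpotency index in the Nagata--Higman theorem, that is, the least $m$ such that the identity $x^n=0$ implies $x_1\cdots x_m=0$; see \cite{DF}. Razmyslov \cite{Razmyslov} proved $d(n)\le n^2$, and Goel \cite{Goel} recently lowered this to $n^2-2$ for $n\ge3$. Kuzmin \cite{Kuzmin} proved $d(n)\ge n(n+1)/2$ and conjectured equality, which is known for $n\le4$ \cite{VL}. His extremal word involves only two letters, so it says nothing about the growth of $\pi(n)$.

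\subsection{Main result}
Let $1\le k\le n$, and put $l=2(n-k)$ and $r=kl$. Consider the multilinear invariant
\begin{equation}\label{eq:Phi}
\Phi_{n,k}=\sum_{\sigma\in S_r}\sgn(\sigma)\,\tr\Big(\prod_{i=1}^{k} y_i\,x_{\sigma((i-1)l+1)}\cdots x_{\sigma(il)}\Big),
\end{equation}
where the product is taken in the order $i=1,\dots,k$. It is alternating in $2k(n-k)$ of its variables. We prove that $\Phi_{n,k}$ is indecomposable. Taking $k=\lceil n/2\rceil$ gives a generator of degree $n(n+1)/2$, and the bounds
\begin{equation}\label{eq:bounds}
\lfloor n^2/2\rfloor\le\pi(n)\le n^2 .
\end{equation}
The lower bound exceeds $2n-1$ for every $n\ge4$.

Our main theorem (Theorem \ref{thm:main}) is more precise. It finds all the relations in a certain quotient $L_{n,k}$ of the space of indecomposable invariants. This quotient has dimension $(n-k+1)^k$, and the image of $\Phi_{n,k}$ spans its top degree.

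\subsection{Odd words and the square of the Vandermonde}
Here is an outline of the proof. Modulo products of traces, the Cayley--Hamilton theorem says that if a cyclic word is cut into $n+1$ pieces, then the sum of all ways of reassembling them vanishes. We keep the letters $y_1,\dots,y_k$ in a fixed cyclic order and record a run of $2a$ letters $x$ following $y_i$ by the monomial $w_i^a$. Each relation then becomes a polynomial in $w_1,\dots,w_k$.

Because the $x$'s alternate, pieces of even length commute and pieces of odd length anticommute. In particular a run can receive at most one odd piece. The sum over the positions of the even pieces is a divided difference of the function $z^n$, with one node for each run that was cut. The node is doubled when the run receives an odd piece. The denominators of this divided difference are cleared by the square of the Vandermonde determinant $\Delta$. As a result the functional
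$$q\longmapsto\text{the coefficient of }(w_1\cdots w_k)^{n-1}\text{ in }\Delta^2q$$
kills every relation.

Two ideas here are borrowed. Recording a word by the lengths of its runs, and using a functional antisymmetric in those lengths, is Kuzmin's method (see \cite{DF,Domokos} for accounts). It corresponds to symmetric $x$'s and the first power of $\Delta$. Treating alternating matrices as one odd matrix, whose square behaves like an ordinary matrix, goes back to Rosset's proof \cite{Rosset} of the Amitsur--Levitzki theorem.

\subsection{What remains open}
We do not close the factor of two in \eqref{eq:bounds}. Kuzmin's conjecture would give $\pi(n)\le n(n+1)/2$, and hence $\pi(n)\sim n^2/2$.

Our runs can be twice as long as Kuzmin's, so one might hope to beat his bound with them. In section \ref{sec:limits} we show that this cannot be done with the $y$'s in a fixed order, even when runs of odd length are allowed. Thus our generators form a second family in exactly the conjectured top degree.

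\section{The spaces \texorpdfstring{$Q_n$ and $L_{n,k}$}{Q and L}}\label{sec:spaces}

We work over $\bC$. We write $h_p$ for the complete homogeneous symmetric polynomial of degree $p$, and $\Delta=\prod_{1\le i<j\le k}(w_i-w_j)$. If $R$ is an algebra of invariants and $R^+$ is its ideal of elements without constant term, then an element of $R^+$ is \textbf{indecomposable} if it does not lie in $(R^+)^2$.

\subsection{Indecomposable matrix invariants}
Let $R_n$ be the algebra of invariants of countably many $n\times n$ matrices, and let $Q_n=R_n^+/(R_n^+)^2$. For words $u_0,\dots,u_n$ and a permutation $\sigma$ of $\{0,\dots,n\}$, let $\tr_\sigma(u_0,\dots,u_n)$ be the product, over the cycles $(i_1\cdots i_j)$ of $\sigma$, of the traces $\tr(u_{i_1}\cdots u_{i_j})$.

\begin{thm}[\cite{Procesi,Razmyslov}]\label{thm:PR}
The algebra $R_n$ is the quotient of the polynomial algebra on the traces of nonempty cyclic words by the ideal generated by the elements
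$$\sum_{\sigma}\sgn(\sigma)\tr_\sigma(u_0,\dots,u_n),$$
where $u_0,\dots,u_n$ are nonempty words.
\end{thm}

For a finite set $Z$ of letters, let $C(Z)$ be the vector space with basis the cyclic words using each letter of $Z$ exactly once, and no others. Let $Q_n(Z)$ be the corresponding multilinear part of $Q_n$. Given nonempty words $u_0,\dots,u_n$ which together use each letter of $Z$ once, put
$$N(u_0,\dots,u_n)=\sum_{\tau\in S_n}u_0u_{\tau(1)}\cdots u_{\tau(n)}\in C(Z).$$
This is the sum of all cyclic arrangements of the $u_i$, so it is symmetric in its $n+1$ arguments.

\begin{lem}\label{lem:Q}
The trace identifies $Q_n(Z)$ with the quotient of $C(Z)$ by the span of the elements $N(u_0,\dots,u_n)$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:PR}, $Q_n$ is the span of the cyclic words modulo the linear parts of the given relations. The linear part of a relation comes from the $(n+1)$-cycles $\sigma$, all of which have sign $(-1)^n$. The relations are homogeneous in each letter, so we may pass to multilinear parts.
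\end{proof}

\subsection{Alternation and polarization}
The following standard observation connects our problem with alternating invariants.

\begin{lem}\label{lem:pol}
Suppose that $\bC[W^e]^G$ contains an indecomposable invariant which is linear in each of its $e$ arguments and alternating in $r$ of them. Then $\pi(G,W)\ge r$.
\end{lem}
\begin{proof}
Let $R=\bC[W^e]^G$ and $Q=R^+/(R^+)^2$. By the Cauchy formula, $\bC[W^e]$ is the sum of the modules $S_\mu(W^*)\otimes S_\mu(\bC^e)$, and $\bC[W^d]$ lies in the sum of those for which $\mu$ has at most $d$ rows. The same is therefore true of all polarizations of $\bC[W^d]^G$. If these generate $R$, then every $\GL_e$-constituent of $Q$ has at most $d$ rows.

The given invariant defines a nonzero $\GL_e$-map $\Alt^r\bC^e\otimes(\bC^e)^{\otimes(e-r)}\to Q$. By Pieri's rule every constituent of its source has at least $r$ rows. Hence $d\ge r$.
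\end{proof}

\subsection{Definition of \texorpdfstring{$L_{n,k}$}{L}}
Fix $k\ge1$ and let $Z_r=\{y_1,\dots,y_k,x_1,\dots,x_r\}$. We call a cyclic word in $C(Z_r)$ \textbf{ordered} if it has the form
\begin{equation}\label{eq:word}
y_1X_1\,y_2X_2\cdots y_kX_k,
\end{equation}
where the $X_i$ are possibly empty words in the $x$'s. We call $X_i$ the $i$-th \textbf{run}. The \textbf{sign} of \eqref{eq:word} is the sign of $X_1X_2\cdots X_k$ as a permutation of $x_1\cdots x_r$.

Define a linear map
$$\Gamma:\bigoplus_{r\ge0}C(Z_r)\longrightarrow\bC[w]=\bC[w_1,\dots,w_k]$$
as follows. An ordered word whose runs have even lengths $2a_1,\dots,2a_k$ is sent to its sign times $w_1^{a_1}\cdots w_k^{a_k}$. All other cyclic words are sent to zero.

\begin{defn}
Let $J_{n,k}\subset\bC[w]$ be the span of all $\Gamma(N(u_0,\dots,u_n))$, and let $L_{n,k}=\bC[w]/J_{n,k}$.
\end{defn}

By Lemma \ref{lem:Q}, $\Gamma$ induces a surjection
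\begin{equation}\label{eq:surj}
\bigoplus_{r\ge0}Q_n(Z_r)\longrightarrow L_{n,k}.
\end{equation}
In particular, an invariant with nonzero image in $L_{n,k}$ is indecomposable.

\section{Statement and proof of the main theorem}\label{sec:main}

\subsection{The main result}
For $1\le i\le k\le n$ put
$$h^{(i)}=h_{n-k}(w_1,\dots,w_k,w_i)\qquad\text{and}\qquad g_i=w_i\,h^{(i)}.$$
Define a linear functional $\lambda$ on $\bC[w]$ by
$$\lambda(q)=\text{the coefficient of }(w_1\cdots w_k)^{n-1}\text{ in }\Delta^2q.$$
It is supported in degree $k(n-1)-k(k-1)=k(n-k)$.

\begin{thm}\label{thm:main}
For $1\le k\le n$ we have
$$L_{n,k}=\bC[w_1,\dots,w_k]/(g_1,\dots,g_k).$$
This is a complete intersection with Hilbert series $(1+t+\dots+t^{n-k})^k$. Its top degree is spanned by $(w_1\cdots w_k)^{n-k}$.
\end{thm}
\begin{proof}
Let $I=(g_1,\dots,g_k)$. We use three facts, which are established in sections \ref{sec:relations} and \ref{sec:functional}.
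\begin{enumerate}
\item The space $J_{n,k}$ is a homogeneous ideal containing $I$ (Corollary \ref{cor:ideal}).
\item The only common zero of $g_1,\dots,g_k$ is the origin (Lemma \ref{lem:regular}).
\item The functional $\lambda$ vanishes on $J_{n,k}$ and is nonzero on $(w_1\cdots w_k)^{n-k}$ (Proposition \ref{prop:lambda}).
\end{enumerate}
By (2), the $g_i$ are a regular sequence of forms of degree $n-k+1$. So $\bC[w]/I$ has the stated Hilbert series, and its socle is its one-dimensional component of degree $k(n-k)$. Every nonzero ideal of $\bC[w]/I$ contains this socle. By (3), the ideal $J_{n,k}/I$ does not contain it. Hence $J_{n,k}=I$. The last assertion also follows from (3).
\end{proof}

\begin{example}
Let $n=3$ and $k=2$. Then $g_1=2w_1^2+w_1w_2$ and $g_2=w_1w_2+2w_2^2$, while $\lambda(w_1^2)=\lambda(w_2^2)=1$ and $\lambda(w_1w_2)=-2$. The invariant $\Phi_{3,2}$ has degree $6$ and is alternating in four variables. It accounts for the generators of type $(3,1,1,1)$ found in \cite{AP}.
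\end{example}

\subsection{Consequences}

\begin{cor}\label{cor:weyl}
The invariant $\Phi_{n,k}$ is indecomposable for $1\le k\le n$. In particular there is an indecomposable multilinear invariant of $n\times n$ matrices which has degree $n(n+1)/2$ and is alternating in $\lfloor n^2/2\rfloor$ variables, and
$$\lfloor n^2/2\rfloor\le\pi(n)\le n^2.$$
\end{cor}
\begin{proof}
The map \eqref{eq:surj} sends $\Phi_{n,k}$ to $r!\,(w_1\cdots w_k)^{n-k}$, which is nonzero by Theorem \ref{thm:main}. For $k=\lceil n/2\rceil$ we have $r=2k(n-k)=\lfloor n^2/2\rfloor$ and $r+k=n(n+1)/2$. Now apply Lemma \ref{lem:pol} and Weyl's theorem.
\end{proof}

The same generators serve for the other classical Lie algebras.

\begin{cor}
We have $\pi(\mathrm{SL}_n,\mathfrak{sl}_n)\ge\lfloor n^2/2\rfloor$ for $n\ge2$. If $n\ge5$ and $G$ is $\mathrm{SO}_{2n}$, $\mathrm{SO}_{2n+1}$ or $\mathrm{Sp}_{2n}$, with Lie algebra $\g$, then $\pi(G,\g)\ge\lfloor n^2/2\rfloor$. Thus
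$$\big(\tfrac14-o(1)\big)\dim\g\le\pi(G,\g)\le\dim\g$$
in all four classical series.
\end{cor}
\begin{proof}
Take $k=\lceil n/2\rceil$. Replacing each variable of $\Phi_{n,k}$ by its traceless part changes it by a decomposable invariant. So its restriction to $\mathfrak{sl}_n$ is indecomposable.

In the other cases, define an invariant of $\g$ by formula \eqref{eq:Phi} in the defining representation. Restrict it to the subalgebra $\gl_n$, embedded by $a\mapsto\operatorname{diag}(a,-a^T)$ with an extra zero entry for $\mathrm{SO}_{2n+1}$. The trace of a word restricts to its trace on $\bC^n$, plus or minus the trace of the reversed word. Since $k\ge3$, the reverse of an ordered word is not ordered. So the restriction has the same image in $L_{n,k}$ as $\Phi_{n,k}$, and is indecomposable. Restriction is a map of graded algebras, so the invariant of $\g$ is indecomposable too. In all cases Lemma \ref{lem:pol} finishes the proof.
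\end{proof}

The \emph{Capelli rank} of a variety of algebras is the largest $r$ such that some multilinear polynomial alternating in $r$ variables is not an identity of the variety.

\begin{cor}
For $n\ge2$, the variety of associative algebras satisfying $x^n=0$ has Capelli rank at least $\lfloor n^2/2\rfloor$ and less than $n^2$.
\end{cor}
\begin{proof}
The upper bound follows from Razmyslov's bound $d(n)\le n^2$. For the lower bound take $k=\lceil n/2\rceil$, and read off from \eqref{eq:Phi} the polynomial $f$ with $\Phi_{n,k}=\tr(y_1f)$. The multilinear consequences of $x^n=0$ are spanned by the polynomials $\sum_\tau u\,u_{\tau(1)}\cdots u_{\tau(n)}\,u'$, with $u_1,\dots,u_n$ nonempty words. Multiplying such a polynomial by $y_1$ and passing to cyclic words gives $N(u'y_1u,u_1,\dots,u_n)$. So if $f$ were a consequence of $x^n=0$, then $\Phi_{n,k}$ would be decomposable by Lemma \ref{lem:Q}.
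\end{proof}

\section{The relations}\label{sec:relations}

\subsection{A spanning set for \texorpdfstring{$J_{n,k}$}{J}}
Let $T\subset S\subset\{1,\dots,k\}$, where $S$ is nonempty and
$$p:=n+1-|S|-|T|\ge0.$$
For a polynomial $\xi$ in one variable, write $\xi_i=\xi(w_i)$ and
$$H_{S,T}(\xi)=h_p(\xi_S,\xi_T).$$
Here the arguments of $h_p$ are the $\xi_i$ with $i\in S$, and those with $i\in T$ are listed twice. Given positive integers $e=(e_1,\dots,e_p)$, let $E_{S,T}(e)$ be the coefficient of $z_1\cdots z_p$ in $H_{S,T}(\xi)$ for
$$\xi(t)=z_1t^{e_1}+\dots+z_pt^{e_p}.$$

This coefficient has a direct meaning. Take one list for each $i\in S$, and a second list for each $i\in T$. Distribute $p$ labelled objects among the lists, the order within each list being significant. Give the $j$-th object weight $w_i^{e_j}$ if it lands in a list belonging to $i$. Then $E_{S,T}(e)$ is the sum over all distributions of the product of the weights, as one sees by expanding $h_p$ into monomials in its arguments.

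Finally, write $w_T=\prod_{i\in T}w_i$.

\begin{prop}\label{prop:span}
The space $J_{n,k}$ is spanned by the polynomials
\begin{equation}\label{eq:span}
w^b\cdot w_T\cdot\det\big(w_i^{o_j}\big)_{i\in T,\;1\le j\le|T|}\cdot E_{S,T}(e),
\end{equation}
where $S$, $T$ and $e$ are as above, $w^b$ is any monomial, and the $o_j$ are nonnegative integers.
\end{prop}
\begin{proof}
We compute $\Gamma(N(u_0,\dots,u_n))$. Call $u_j$ \emph{marked} if it contains one of the $y$'s. We may assume that some cyclic arrangement of the $u_j$ is ordered. The marked words occur in the same cyclic order in all ordered arrangements. Joined in this order, without the unmarked words, they form a cyclic word with runs of some lengths $m_1,\dots,m_k$.

Let $S$ be the set of indices of those runs which contain a junction between consecutive marked words. (A single marked word is regarded as following itself.) No run contains two junctions, so $|S|$ is the number of marked words. An ordered arrangement is obtained by distributing the unmarked words among $|S|$ lists, which are inserted at the junctions. If $m_i$ is odd for some $i\notin S$, then $\Gamma$ kills every term. Otherwise put
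$$T=\{i\in S: m_i\text{ is odd}\}\qquad\text{and}\qquad b_i=\lfloor m_i/2\rfloor.$$

Moving an unmarked word of even length does not change the sign of an arrangement. Exchanging two unmarked words of odd lengths $a$ and $a'$, separated by $c$ letters $x$, multiplies the sign by $(-1)^{aa'+c(a+a')}=-1$. Hence the arrangements in which some list contains two odd words cancel in pairs: exchange the first two odd words in the first such list.

Among the remaining arrangements, all runs have even length exactly when each list indexed by $T$ contains one odd word and the other lists contain none. So the sum vanishes unless there are exactly $|T|$ unmarked words of odd length. Let their lengths be $2o_j+1$. There are then $p=n+1-|S|-|T|$ unmarked words of even length, and we let their lengths be $2e_j\ge2$.

Placing the $j$-th odd word in the run $i\in T$ brings the length of that run to $2(b_i+1+o_j)$. Summing with signs over the placements of the odd words therefore gives $\pm w^b\,w_T\det(w_i^{o_j})$. Each odd word cuts its list into two. The even words are distributed freely among the resulting $|S|+|T|$ lists, and this contributes the factor $E_{S,T}(e)$. Thus $\Gamma(N(u_0,\dots,u_n))$ equals \eqref{eq:span} up to sign.

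Conversely, suppose that the data in \eqref{eq:span} are given. Take a cyclic word with the $y$'s in order, whose $i$-th run has length $2b_i+1$ for $i\in T$ and $2b_i$ otherwise. Cut it once in each run indexed by $S$, and add unmarked words of lengths $2o_j+1$ and $2e_j$ in new letters. The computation above shows that \eqref{eq:span} lies in $J_{n,k}$.
\end{proof}

\begin{cor}\label{cor:ideal}
For $k\le n$, the space $J_{n,k}$ is a homogeneous ideal containing $g_1,\dots,g_k$.
\end{cor}
\begin{proof}
The polynomials \eqref{eq:span} are homogeneous, and the monomial $w^b$ is arbitrary. Now take $S=\{1,\dots,k\}$ and $T=\{i\}$, so that $p=n-k$. With $b=0$, $o_1=0$ and all $e_j=1$, the polynomial \eqref{eq:span} is $(n-k)!\,g_i$.
\end{proof}

\subsection{A regular sequence}
The polynomial $h^{(i)}$ is the $i$-th partial derivative of $h_{n-k+1}(w_1,\dots,w_k)$. So the next lemma is a form of the known fact that the partial derivatives of a complete symmetric polynomial have no common zero other than the origin; compare \cite{KM}. We give the short proof.

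\begin{lem}\label{lem:regular}
For $k\le n$, the only common zero of $g_1,\dots,g_k$ in $\bC^k$ is the origin.
\end{lem}
\begin{proof}
Suppose that a common zero has nonzero coordinates $c_1,\dots,c_s$, listed with repetitions, where $s\ge1$. Put $P(z)=\prod_j(z-c_j)$ and $M=n-k+s$. Divide with remainder:
$$z^M=P(z)U(z)+\rho(z),\qquad\deg\rho<s\le M.$$
Expanding $z^M/P(z)$ at infinity shows that $U(z)=h_{n-k}(c_1,\dots,c_s,z)$. Our assumption therefore says that $U(c_j)=0$ for all $j$.

It follows that $P$ divides both $PU$ and $(PU)'$. So $P$ divides
$$z(PU)'-M\,PU=M\rho-z\rho'.$$
The right hand side has degree less than $s$, so it vanishes. Since $\deg\rho<M$, this forces $\rho=0$. Then $P$ divides $z^M$, which is absurd.
\end{proof}

\section{The functional \texorpdfstring{$\lambda$}{lambda}}\label{sec:functional}

\subsection{Divided differences}
The following lemma is the heart of the argument. Let $\mathfrak n=(w_1^n,\dots,w_k^n)$.

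\begin{lem}\label{lem:key}
Let $S$ and $T$ be as in section \ref{sec:relations}. Let $\xi\in\bC[t]$ satisfy $\xi(0)=0$, and let $A$ be an antisymmetric polynomial in the variables $w_i$, $i\in T$. Then
$$\Delta^2\cdot w_T\cdot A\cdot H_{S,T}(\xi)\in\mathfrak n.$$
\end{lem}
\begin{proof}
For $\xi$ of bounded degree, the assertion is a closed condition on the coefficients of $\xi$. So we may assume that $\xi'(0)\ne0$. Since $\mathfrak n$ is a monomial ideal, we may also work in the power series ring $\bC[[w_1,\dots,w_k]]$. There $\xi_i$ is $w_i$ times a unit, and $\xi_i-\xi_j$ is $w_i-w_j$ times a unit.

Put $\nu_i=2$ for $i\in T$ and $\nu_i=1$ for $i\in S\smallsetminus T$. We have $\sum\nu_i=n+1-p$, so $H_{S,T}(\xi)$ is the coefficient of $z^{-1}$ in the expansion at infinity of
$$\frac{z^n}{\prod_{j\in S}(z-\xi_j)^{\nu_j}}.$$
Thus $H_{S,T}(\xi)=\sum_{i\in S}\rho_i$, where $\rho_i$ is the residue of this function at $z=\xi_i$. We claim that $\Delta^2w_TA\rho_i$ is a power series divisible by $w_i^n$. Write
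$$D_i=\prod_{j\in S\smallsetminus\{i\}}(\xi_i-\xi_j)^{\nu_j}.$$

If $i\notin T$, then $\rho_i=\xi_i^n/D_i$. The claim holds because $D_i$ divides $\Delta^2$.

If $i\in T$, then
$$\rho_i=\frac{n\,\xi_i^{n-1}}{D_i}-\sum_{j\in S\smallsetminus\{i\}}\frac{\nu_j\,\xi_i^n}{(\xi_i-\xi_j)D_i}.$$
In each denominator the factor $w_i-w_j$ occurs at most twice when $j\notin T$, and at most three times when $j\in T$. In the latter case it also divides $A$. So every denominator divides $\Delta^2A$. Every numerator is divisible by $w_i^{n-1}$, and $w_T$ supplies one more factor $w_i$. This proves the claim, and with it the lemma.
\end{proof}

\subsection{Vanishing on the relations}

\begin{prop}\label{prop:lambda}
For $k\le n$, the functional $\lambda$ vanishes on $J_{n,k}$, and
$$\lambda\big((w_1\cdots w_k)^{n-k}\big)=(-1)^{k(k-1)/2}\,k!.$$
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:key} with $A=\det(w_i^{o_j})$ and $\xi(t)=\sum_jz_jt^{e_j}$. Its conclusion holds for all complex values of the $z_j$, and therefore for the coefficient of $z_1\cdots z_p$. By Proposition \ref{prop:span} we obtain $\Delta^2J_{n,k}\subset\mathfrak n$. No element of $\mathfrak n$ involves the monomial $(w_1\cdots w_k)^{n-1}$, so $\lambda(J_{n,k})=0$.

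The value we need is the coefficient of $(w_1\cdots w_k)^{k-1}$ in
$$\Delta^2=\sum_{\sigma,\tau\in S_k}\sgn(\sigma\tau)\prod_{i=1}^kw_i^{\sigma(i)+\tau(i)-2}.$$
A pair contributes exactly when $\tau(i)=k+1-\sigma(i)$ for all $i$. There are $k!$ such pairs, and each has sign $(-1)^{k(k-1)/2}$.
\end{proof}

\begin{rem}
The lower bound for $\pi(n)$ depends only on this proposition. Lemma \ref{lem:regular} is needed to show that our list of relations for $L_{n,k}$ is complete.
\end{rem}

\section{Kuzmin's bound}\label{sec:limits}

The map $\Gamma$ discards all words with a run of odd length. Such words are linked to one another by the relations, and they could conceivably carry a generator of degree greater than $n(n+1)/2$. We now show that, as long as the $y$'s stay in order, they do not.

\subsection{Runs of arbitrary length}
Define $\Gamma':\bigoplus_rC(Z_r)\to\bC[v_1,\dots,v_k]$ by sending an ordered word with run lengths $m=(m_1,\dots,m_k)$ to its sign times $v^m$, and all other cyclic words to zero. Let $J'$ be the span of all $\Gamma'(N(u_0,\dots,u_n))$. We set $w_i=v_i^2$.

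\begin{lem}\label{lem:odd}
Let $k\le n$. Then $v^mv_ih^{(i)}\in J'$ if $m_i\ge1$, and also if $m_j\ge1$ for all $j\ne i$.
\end{lem}
\begin{proof}
Take an ordered word with run lengths $m$. Cut its $j$-th run after $c_j$ letters, for each $j$, where $0\le c_j\le m_j$. To these $k$ marked words add one unmarked word of length one and $n-k$ of length two. Counting as in Proposition \ref{prop:span}, we find that $J'$ contains
$$v^m\sum_{j=1}^k(-1)^{m_1+\dots+m_{j-1}+c_j}\,v_jh^{(j)}.$$
If $m_i\ge1$, then subtracting the relations with $c_i=0$ and $c_i=1$ isolates the $i$-th term. If $m_j\ge1$ for all $j\ne i$, then all the other terms lie in $J'$, and so the $i$-th does too.
\end{proof}

\subsection{The degree bound}

\begin{thm}\label{thm:limit}
Let $n\ge2$ and $k\ge1$. Suppose that a nonzero linear functional on $Q_n(Z_r)$ is alternating in $x_1,\dots,x_r$ and vanishes on all cyclic words which are not ordered. Then
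$$k+r\le n(n+1)/2.$$
Equality occurs for $k=\lceil n/2\rceil$.
\end{thm}
\begin{proof}
The functional $\lambda\circ\Gamma$ gives equality. Any functional as in the statement factors through the degree $r$ part of $\bC[v]/J'$, so it remains to bound the degrees in which this space is nonzero.

If $k>n$, then every ordered word can be cut into $n+1$ marked words. These have only one ordered arrangement, so $J'=\bC[v]$. Assume from now on that $k\le n$.

Let $O\subset\{1,\dots,k\}$ have complement $F=\{l_1,\dots,l_s\}$, and put $v_O=\prod_{i\in O}v_i$. The spaces $v_O\bC[w]$ together span $\bC[v]$. By Lemma \ref{lem:odd}, $J'$ contains $v_O\mathfrak a$, where $\mathfrak a\subset\bC[w]$ is the ideal generated by $g_1,\dots,g_k$ and by the $w_Fh^{(i)}$ with $i\in O$. An element of degree $\delta$ in $\bC[w]/\mathfrak a$ corresponds to words of length
$$k+r=k+|O|+2\delta.$$

Filter $\bC[w]/\mathfrak a$ by the ideals generated by $w_{l_1}\cdots w_{l_j}$, for $0\le j\le s$. The $j$-th graded piece is a cyclic module generated in degree $j$. We will see that it is annihilated by forms $f_1,\dots,f_k$ such that $f_i$ divides $g_i$. If some $f_i$ is a constant, then the piece is zero. Otherwise the $f_i$ are a regular sequence by Lemma \ref{lem:regular}, and the piece vanishes above degree $j+\sum_i(\deg f_i-1)$.

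For $j<s$, the piece is annihilated by $h^{(l_1)},\dots,h^{(l_j)}$, by $w_{l_{j+1}}$, and by the remaining $g_i$. This gives $\delta\le(k-1)(n-k)$. In this case $|O|\le k-1$, so
$$k+r\le 2(k-1)(n-k+1)+1\le n^2/2+1\le n(n+1)/2.$$

For $j=s$, the piece is annihilated by all the $h^{(i)}$. This gives $\delta\le s+k(n-k-1)$. Since $|O|=k-s$, we conclude that
\[
k+r\le s+2k(n-k)\le k(2n+1-2k)\le n(n+1)/2.\qedhere
\]
\end{proof}

\begin{rem}
Theorem \ref{thm:limit} says nothing about functionals which mix different cyclic orders of the $y$'s. Without that restriction, and with $r=0$, the statement would be Kuzmin's conjecture itself.
\end{rem}

\begin{thebibliography}{DPP15}

\bibitem[AP89]{AP}
Silvana Abeasis and Marilena Pittaluga.
\newblock On a minimal set of generators for the invariants of $3\times3$ matrices.
\newblock {\em Comm. Algebra}, 17:487--499, 1989.

\bibitem[BP\v{S}15]{BPS}
Matej Bre\v{s}ar, Claudio Procesi, and \v{S}pela \v{S}penko.
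\newblock Quasi-identities on matrices and the Cayley--Hamilton polynomial.
\newblock {\em Adv. Math.}, 280:439--471, 2015.

\bibitem[DF04]{DF}
Vesselin Drensky and Edward Formanek.
\newblock {\em Polynomial identity rings}.
\newblock Birkh\"auser, Basel, 2004.

\bibitem[Dom18]{Domokos}
M\'aty\'as Domokos.
\newblock Polynomial bound for the nilpotency index of finitely generated nil algebras.
\newblock {\em Algebra Number Theory}, 12:1233--1242, 2018.
\newblock \texttt{arXiv:1705.01039}.

\bibitem[DPP15]{DPP}
Corrado De~Concini, Paolo Papi, and Claudio Procesi.
\newblock The adjoint representation inside the exterior algebra of a simple Lie algebra.
\newblock {\em Adv. Math.}, 280:21--46, 2015.

\bibitem[Goe26]{Goel}
Dave Goel.
\newblock Improving Razmyslov's (1974) bound: the Nagata--Higman index is at most $n^2-2$ for $n\ge3$, 2026.
\newblock \texttt{arXiv:2611.26641}.

\bibitem[KM12]{KM}
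Neeraj Kumar and Ivan Martino.
\newblock Regular sequences of power sums and complete symmetric polynomials.
\newblock {\em Le Matematiche}, 67:103--117, 2012.

\bibitem[Kos58]{Kostant}
Bertram Kostant.
\newblock A theorem of Frobenius, a theorem of Amitsur--Levitski and cohomology theory.
\newblock {\em J. Math. Mech.}, 7:237--264, 1958.

\bibitem[Kuz75]{Kuzmin}
E.~N. Kuzmin.
\newblock On the Nagata--Higman theorem.
\newblock In {\em Mathematical structures, computational mathematics, mathematical modelling}, pages 101--107. Sofia, 1975.
\newblock In Russian.

\bibitem[Pro76]{Procesi}
Claudio Procesi.
\newblock The invariant theory of $n\times n$ matrices.
\newblock {\em Adv. Math.}, 19:306--381, 1976.

\bibitem[Raz74]{Razmyslov}
Yu.~P. Razmyslov.
\newblock Trace identities of full matrix algebras over a field of characteristic zero.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 38:723--756, 1974.

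\bibitem[Ros76]{Rosset}
Shmuel Rosset.
\newblock A new proof of the Amitsur--Levitski identity.
\newblock {\em Israel J. Math.}, 23:187--188, 1976.

\bibitem[VL93]{VL}
Michael Vaughan-Lee.
\newblock An algorithm for computing graded algebras.
\newblock {\em J. Symbolic Comput.}, 16:345--354, 1993.

\bibitem[Wey39]{Weyl}
Hermann Weyl.
\newblock {\em The classical groups: their invariants and representations}.
\newblock Princeton University Press, Princeton, 1939.

\end{thebibliography}

\end{document}
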